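\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\numpar}[1]{\subsubsection{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\dbar}{\bar\partial}
\newcommand{\bu}{\bullet}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\PV}{\mathrm{PV}}
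\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Sol}{\mathrm{Sol}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ham}{ham}

\begin{document}

\title{Supergravity on $\AdS_5\times S^5$\\ as Kodaira--Spencer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute twists of interacting type IIB supergravity in backgrounds with five-form flux. For a class of solutions that contains the D3-brane geometries over all Calabi--Yau threefolds, the twisted theory is Kodaira--Spencer (BCOV) theory, expanded around a polyvector field determined by the metric, the flux and the Killing spinor. For the holomorphic twist of $\AdS_5\times S^5$, this proves a conjecture of Costello and Li. For the supercharge $Q+S$ that defines the chiral algebra of $\mathcal N=4$ Yang--Mills theory, we show that the theory, completed by its non-propagating descendants, localizes to $\AdS_3\times S^3$ and is BCOV theory on $\SL(2,\C)$. This derives the bulk theory of Costello and Gaiotto's twisted holography from ten dimensions. The results are classical, hold to all orders in the fields, and are exact up to two constant modes.
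\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Twisted holography replaces the two sides of the AdS/CFT correspondence by sectors in which exact computation is possible. On the boundary, such a sector is obtained from the physical theory by taking the cohomology of a supercharge. In the bulk, it is usually postulated: one borrows a theory from the topological string, and tests it against symmetries and correlation functions. One would like to derive it from supergravity.

Costello and Li made this a precise problem~\cite{CL}. They defined twisted supergravity as supergravity in a background where the ghost for local supersymmetry is a Killing spinor. They conjectured that twisted type IIB supergravity is the Kodaira--Spencer theory of~\cite{BCOV,CL12}. For $\AdS_5\times S^5$, twisted by a Poincar\'e supercharge, they predicted Kodaira--Spencer theory on $\C^5\setminus\C^2$, with the flux represented by a Bochner--Martinelli form. Costello and Gaiotto~\cite{CG} then proposed that the chiral algebra of $\mathcal N=4$ Yang--Mills theory~\cite{Beem}, which is the cohomology of a supercharge $Q+S$, is dual to Kodaira--Spencer theory on $\SL(2,\C)$. They conjectured that this duality is a sector of the physical one.

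Most published derivations of twisted supergravity concern flat space. Saberi and Williams computed the twists of the free type IIB and eleven-dimensional multiplets~\cite{SW}. Hahner and Saberi constructed the interactions of eleven-dimensional supergravity and of its twists uniformly on pure spinor superspace~\cite{HS}; a component model for the minimal twist, with proposals for its AdS backgrounds, appears in~\cite{RSW}. Twisted $\mathcal N=1$ supergravity in ten dimensions, including flux backgrounds, is studied in~\cite{KSSV,JKSSV}. For the chiral algebra, Bonetti and Rastelli localized a five-dimensional vector multiplet from $\AdS_5$ to $\AdS_3$~\cite{BR}. To our knowledge, neither of the two conjectures about $\AdS_5\times S^5$ has been derived from ten-dimensional supergravity.

In this paper we derive both, at the classical level. Write $\cL$ for the local $L_\infty$ algebra of twisted supergravity. For a Maurer--Cartan polyvector field $f$, write $\cK^f$ for minimal Kodaira--Spencer theory expanded around $f$, and $\cB^f$ for the theory with all descendants. The notation $\cL\approx\cK^f$ means equivalence as sheaves of $L_\infty$ algebras, up to one constant mode on each side (Definition~\ref{dfn:approx}).

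\begin{thmA}
Let $X$ be a complex fivefold with a holomorphic volume form $\Omega$, and consider a complex background on $X$ (Definition~\ref{dfn:bg}). Then $\cL\approx\cK^f$, where $f=W+\nu+\mu$ is the sum of a superpotential, a Beltrami differential, and a $(0,2)$-form valued in bivectors. The terms $dW$, $\nu$ and $\mu$ are given by universal local formulas in the background.
\end{thmA}

\begin{thmB}
Let $Y$ be a Calabi--Yau threefold with K\"ahler form $\omega_Y$, and let $H>0$ be a harmonic function on $Y$. The holomorphic twist of the D3-brane solution on $\C^2\times Y$ with warp factor $H$ satisfies
\[
\cL\approx\cK^\mu,\qquad \mu\vee\Omega=\kappa\,\partial H\wedge\omega_Y^2,
\]
with a universal constant $\kappa\neq0$.
\end{thmB}

Taking $Y$ to be a cone and $H=r^{-4}$ gives the product of $\AdS_5$ with any Sasaki--Einstein five-manifold. The case $Y=\C^3\setminus0$ is the conjecture of Costello and Li.

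\begin{thmC}
The twist of $\AdS_5\times S^5$ by $Q+S$ satisfies $\cL\approx\cK^f$ with a quadratic superpotential $W$. The critical locus of $W$ is $i:\AdS_3\times S^3\hookrightarrow\AdS_5\times S^5$. Polar decomposition identifies it with $\SL(2,\C)$, and
\[
\cB^f\simeq i_*\cB_{\SL(2,\C)}.
\]
The cone of $\cK^f\to\cB^f$ is a shift of $(\Omega^\bu[[t]],\,d+t^{-1}dW)$.
\end{thmC}

The last sentence corrects the naive expectation. Without descendants the localization is incomplete: a single mode, a holomorphic function of $W$, survives away from the critical locus.

The method is to twist once, at a point. We construct an $L_\infty$ morphism from the jets of twisted supergravity to the Lie superalgebra $\mathit{SHO}(5|5)$ of~\cite{Kac}. Its linear part recovers the flat-space computation of~\cite{SW}, and its target was found on the Kodaira--Spencer side in~\cite{RY}. A curved background is then a flat connection with values in these jets, as in formal geometry~\cite{GK,Fedosov} and the parent formulation of gauge theories~\cite{BG}. We push this connection forward. Two weight gradings show that only four values of the morphism enter the answer, and representation theory determines enough about them. The idea of treating $S$ as a deformation of the holomorphic twist comes from~\cite{CL} and, on the boundary, from~\cite{SW19}. The localization along $W$ is a form of Kn\"orrer periodicity.

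\subsection*{Structural overview}
In \S\ref{sec:theories} we describe the two theories and list the properties of supergravity that we use. \S\ref{sec:point} computes the twist at a point. \S\ref{sec:bg} passes to curved backgrounds and proves Theorem~A. \S\ref{sec:ads} proves Theorems~B and~C.

\section{Two local $L_\infty$ algebras}\label{sec:theories}

\subsection{Type IIB supergravity}

\numpar{Conventions}
Spacetime is Euclidean and all fields are complex. Koszul signs are determined by total parity. If $\alpha$ is a Maurer--Cartan element of an $L_\infty$ algebra $\mathfrak a$, then $\mathfrak a^\alpha$ has the brackets $\sum_m l_{m+n}(\alpha^m,-)/m!$. An $L_\infty$ morphism $\Phi$ sends $\alpha$ to $\Phi_*\alpha=\sum_m\Phi_m(\alpha^m)/m!$ and induces a morphism $\Phi^\alpha$ of the twisted algebras. The symbol $\simeq$ denotes a zigzag of quasi-isomorphisms.

Split $V=\C^{10}=L\oplus\bar L$ into holomorphic and antiholomorphic vectors, so that $\bar L\cong L^\vee$. The positive spinors are
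\[
S_+=\wedge^0L\oplus\wedge^2L\oplus\wedge^4L ,
\]
with $L$ acting on spinors by wedge product and $\bar L$ by contraction. Let $J\in\mathfrak{so}(V)$ act by $1$ on $L$, hence by $k-\frac52$ on $\wedge^kL$. We have $\Sym^2S_+=V\oplus\wedge^5_+V$, and write $\gamma$ for the projection to $V$. The supercharges are $S_+\otimes n_\pm$, of $R$-charge $\pm1$. Their only nonzero bracket is $[s\otimes n_+,s'\otimes n_-]=\gamma(s,s')$. We put $\psi=1\in\wedge^0L$ and $Q=\psi\otimes n_+$.

\numpar{Fields}\label{p:fields}
We use the equations of~\cite{Schwarz,HW}, written in terms of the field strengths of the $p$-forms. The Bianchi identities are counted among the equations. This differs from the formulation with potentials only by flat $p$-form fields.

There are three gradings. The ghost number $\gh$ is normalized so that ordinary fields have $\gh=1$. The second grading is the $R$-charge. The third, $\wt$, combines a dilation with the scaling symmetry of the equations so as to fix the flat metric; a coordinate function has $\wt=2$. The constant sections, with their values of $(\wt,R)$, are as follows.
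\begin{itemize}
\item[---] $\gh=0$: vector fields $(-2,0)$, Lorentz transformations $(0,0)$, and supersymmetries $(-1,\pm1)$.
\item[---] $\gh=1$: the vielbein $(0,0)$, scalars $(0,\pm4)$, gravitini $(1,\pm1)$, dilatini $(1,\pm3)$, three-forms $G$ $(2,\pm2)$, and the five-form $F\in\wedge^5_+V$ $(2,0)$.
\item[---] $\gh\geq2$: Einstein's equation $(4,0)$ and its identities $(4,0)$, $(6,0)$; the gravitino equations $(3,\pm1)$ and their identities $(5,\pm1)$; the scalar and dilatino equations $(4,\pm4)$, $(3,\pm3)$; and the de Rham complexes that continue $dG$, $d{*G}$ and $dF$. In these, a $p$-form has weights $(2p-4,\pm2)$, $(2p-12,\pm2)$ and $(2p-8,0)$, respectively.
\end{itemize}

\numpar{The BRST differential}
The theory is encoded by a local, square-zero BRST differential $\mathsf s$ extending the field equations and gauge transformations. Its Taylor coefficients at a solution are the brackets $l_n$. We use three standard properties.
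\begin{enumerate}
\item[(S1)] On flat space, $l_1$ is the differential of the free theory. Its cohomology on polynomial sections is the super Poincar\'e algebra in $\gh=0$, with the usual bracket, and the space $\Sol$ of solutions modulo gauge in $\gh=1$. The Laplacian annihilates $\Sol$, and there are $256$ polarizations at each nonzero null momentum.
\item[(S2)] The differential is covariant. The ghosts for diffeomorphisms and Lorentz transformations enter only through the Lie derivative. The remaining terms are natural and algebraic in the vielbein, so they make sense in complex frames and complex formal coordinates.
\item[(S3)] The differential preserves $\wt$ and $R$.
\end{enumerate}
As in~\cite{CL}, we take $\mathsf s$ as given. It is produced from the field equations by homological perturbation theory~\cite{HT}, which does not require an action~\cite[\S7]{KLS}. One obtains (S2) and (S3) by working with natural, homogeneous operators. These are the equivariant functions on the slice of normal coordinates and radial gauge, where the Koszul--Tate differential remains acyclic. We never need $\mathsf s$ explicitly, and our results hold for every choice with these properties.

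\numpar{Twists and weights}
Let $(g,F)$ be a solution in which all other fields vanish, and let $\epsilon$ be a Killing spinor with $R=1$. Then $(g,F,\epsilon)$ is a zero of $\mathsf s$. Indeed, a term of order at least two in $\epsilon$ would have $\gh\leq0$ and $R\geq2$, and there is no such field. Expanding around this zero gives the \emph{twisted theory} $\cL$. It is graded by $\deg=\gh+R$.

On flat space, $Q$ is invariant under $\SL(5)$ and has weight zero for
\[
u=\tfrac12(\wt+R),\qquad v=-\tfrac18(\wt+2J+6R).
\]
We record $(u,v)$ for the objects we will need:
\begin{equation}\label{eq:weights}
\begin{array}{l|l}
\text{coordinates } z,\ \bar z & (1,0),\ (1,-\frac12)\\
\text{translations in } L,\ \bar L & (-1,0),\ (-1,\frac12)\\
\text{supercharges in } \wedge^2L\otimes n_+,\ \wedge^4L\otimes n_+ & (0,-\frac12),\ (0,-1)\\
\text{constant } F \text{ of type } (3,2),\ (2,3) & (1,0),\ (1,-\frac12)\\
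\text{constant scalars with } R=4,\ -4 & (2,-3),\ (-2,3).
\end{array}
\end{equation}

\subsection{Kodaira--Spencer theory}

\numpar{Polyvector fields}
Let $X$ be a complex manifold with holomorphic volume form $\Omega$, and put $\PV^{k,q}=\Omega^{0,q}(\wedge^kT^{1,0})$. In volume-preserving coordinates, polyvector fields are functions of $z$, $\bar z$, $d\bar z$ and odd variables $\theta_i$. The divergence is $\Delta=\partial_{z^i}\partial_{\theta_i}$, and its failure to be a derivation is the Schouten bracket $\{-,-\}$. We place $\PV^{k,q}$ in degree $1+q-k$. BCOV theory, in the form of~\cite{CL12}, is the sheaf of dg Lie algebras
\[
\cB=\bigl(\PV^{\bu,\bu}[[t]],\ \dbar+t\Delta,\ \{-,-\}\bigr),\qquad \deg t=0 .
\]
On a fivefold, the \emph{minimal} theory is the subalgebra
\[
\cK=\bigoplus_{k\leq4}\ker\bigl(\Delta|_{\PV^{k,\bu}}\bigr).
\]
By the Poincar\'e lemma for $\partial$, it is resolved by the fields $t^j\PV^{k,\bu}$ with $j+k\leq4$, which is how it is described in~\cite{CL}. Constant functions are central in $\cK$.

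\begin{dfn}\label{dfn:approx}
We write $\cL\approx\cK^f$ if $\cL$ is quasi-isomorphic to a sheaf of dg Lie algebras that has a central ideal $\Omega^\bu[3]\simeq\C[3]$, with quotient $\simeq\cK^f/\C$.
\end{dfn}

\numpar{The descendants}
The fields with $j+k\geq5$ do not propagate. The next lemma describes them in a background, using the period map of~\cite{Barannikov}.

\begin{lem}\label{lem:desc}
Let $f=W+\nu+\mu\in\PV^{0,0}\oplus\PV^{1,1}\oplus\PV^{2,2}$ be a Maurer--Cartan element of $\cK$. The cone of $\cK^f\to\cB^f$ is quasi-isomorphic to $\cT_W[4]$, where
\[
\cT_W=\bigl(\Omega^\bu[[t]],\ d+t^{-1}dW\wedge\bigr)
\]
and negative powers of $t$ are discarded.
\end{lem}

\begin{proof}
Let $\int$ extract the coefficient of $\theta_1\cdots\theta_5$, and let $[-]_+$ discard negative powers of $t$. Put
\[
\Pi(b)=\Bigl[\int e^{(dz^i\theta_i+\nu+\mu)/t}\,b\Bigr]_+ .
\]
The exponential is a polynomial in $t^{-1}$. The differential of $\cB^f$ is $\dbar+t\Delta$ conjugated by $e^{f/t}$, and $\int e^{dz^i\theta_i/t}$ intertwines $\dbar+t\Delta$ with $d$. So $\Pi$ is a cochain map $\cB^f\to\cT_W[4]$. It vanishes on $\cK$.

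Filter $t^j\PV^{k,q}$ by $q-k-j$. The leading term of the differential is $t\Delta$. The leading term of $\Pi$ kills the summands with $j+k\leq4$, and maps the others isomorphically onto $\Omega^\bu[[t]]$. The remaining terms of $\Pi$ raise $q$. Hence $\Pi$ is surjective. Its kernel has a finite filtration whose associated graded is the resolution of $\cK$ described above, so $\cK^f\to\ker\Pi$ is a quasi-isomorphism.
\end{proof}

\numpar{The formal model}
Let $\fk$ be the Lie algebra of polynomial, divergence-free $k$-vector fields on $\C^5$ with $k\leq4$. The quotient $\fh=\fk/\C$ is $\mathit{SHO}(5|5)$. Let $\fh_{k,a}$ consist of the $k$-vectors with coefficients of degree $a$, and give it the weights
\[
(\deg,u,v)=(1-k,\ a-1,\ k-1).
\]
Each $\fh_{k,a}$ is irreducible under $\SL(5)$. It occurs exactly once in $\Sym^aL^\vee\otimes\wedge^kL$.

\section{The twist at a point}\label{sec:point}

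Let $\fg$ be the $L_\infty$ algebra of polynomial sections on flat space, and let $\fg_Q$ be its twist by $Q$. It is graded by $(\deg,u,v)$, with $u\geq-2$ and $v$ bounded above. Each $u$-weight space is finite-dimensional.

Linear vector fields in $\fsl(5)$, combined with the corresponding Lorentz transformations, fix the vielbein and $Q$. By (S2), they are cocycles in $\fg_Q$, their binary bracket is the action of $\SL(5)$, and they occur in no higher bracket. Translations are cocycles in the same way and act by derivatives. Let $e_0=e_0^{1,0}+e_0^{0,1}$ be the tautological one-form valued in translations, with the sign for which it acts as $-dx^\mu\partial_\mu$.

\begin{thm}\label{thm:point}
There is a central extension $\widetilde\fh$ of $\fh$ by a line $\C\tau$ in degree $-3$, and an $L_\infty$ quasi-isomorphism $\fg_Q\rightsquigarrow\widetilde\fh$ that respects $\SL(5)$ and all weights. The composite $\Phi:\fg_Q\rightsquigarrow\fh$ has the following properties.
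\begin{enumerate}
\item $\Phi_1(e_0)=dz^i\theta_i$. Moreover $\Phi_1$ is the identity on $\fsl(5)$, and maps $\wedge^4L\otimes n_+$ isomorphically to the linear functions.
\item For $n\geq2$, $\Phi_n$ vanishes if one argument lies in $\fsl(5)$.
\item The map $F\mapsto\Phi_3(e_0^{0,1},e_0^{0,1},F)$ is nonzero on the representation $\mathbf{50}$ of primitive constant $(3,2)$-forms.
\end{enumerate}
\end{thm}

\subsection{The cohomology}

\numpar{Passing to momentum space}
The graded dual $M$ of $\fg_Q$ is a bounded complex of finitely generated free $\Sym V$-modules, with $V$ acting by derivatives. We label a functional by the weights of the vectors it detects. Using the grading $u$, the complex $M$ defines a complex of sheaves $\widetilde M$ on $\PP^9$. Let $\PP^4=\operatorname{Proj}\Sym L$ be the linear subspace cut out by $\bar L$, and let $\cQ=(L^\vee\otimes\cO)/\cO(-1)$ be its tautological quotient bundle.

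\begin{prop}\label{prop:sheaves}
The cohomology sheaves of $\widetilde M$ are the bundles $\wedge^k\cQ$ on $\PP^4$, for $0\leq k\leq4$. They are graded so that the sections of $\wedge^k\cQ(a)$ have labels $(\deg,u,v)=(1-k,a-1,k-1)$. The supercharges in $\wedge^4L\otimes n_+\cong L^\vee$ are cocycles, and act on these sheaves by wedge product.
\end{prop}

\begin{proof}
By (S1), the untwisted complex has a single cohomology sheaf $\cE$, associated to $\Sol^\vee$. It is an equivariant sheaf on the null quadric, hence a vector bundle there, and it has rank $256$. The term $l_{n+1}(Q^n,-)$ of the twisted differential changes $\gh$ by $1-n$. Filtering by $R$, we conclude that the cohomology of $\widetilde M$ is that of $Q$ acting on $\cE$. A supercharge $q$ with $R=1$ is a cocycle, since no field with $\gh\leq0$ has $R\geq2$. By the same filtration, its twisted bracket induces the action of $q$ on $\cE$.

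At a null momentum $p\neq0$, the form $\gamma_p=\langle p,\gamma(-,-)\rangle$ on $S_+$ has rank eight. Let $\cS$ be the quotient of $S_+\otimes\cO$ by its radical. The fiber $\cE_p$ is a module over the Clifford algebra of the $32$ supercharges, whose quadratic form has rank $16$. The radical generates a nilpotent ideal, so it kills a nonzero submodule. That submodule has dimension at least $2^8$, and so is all of $\cE_p$. Thus $\cE$ is a Fock module,
\[
\cE=\wedge^\bu\cS\cdot\phi .
\]
Here $\phi$ evaluates the scalar with $R=4$, and the supercharges with $R=1$ act by wedge product.

In particular, $(\cE,Q)$ is the Koszul complex of the section $\psi$ of $\cS$. Since $\gamma(\psi,S_+)=\bar L$, the zero scheme of $\psi$ is $\PP^4$, which is smooth of codimension four in the quadric. In a suitable local frame, the components of $\psi$ are therefore a regular sequence of length four, followed by four zeros. So the cohomology is
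\[
\det N\otimes\wedge^\bu(\cS/N)\cdot\phi ,
\]
where $N\subset\cS|_{\PP^4}$ is the image of the normal bundle under $d\psi$.

On $\PP^4$, the form $\gamma_p$ only pairs $B\in\wedge^2L$ with $\ell\in\wedge^4L\cong L^\vee$, giving $B(p,\ell)$. Hence $\cS|_{\PP^4}$ is the sum of two Lagrangian subbundles: the image $\cQ^\vee(1)$ of $\wedge^2L$, and the image $\cQ$ of $\wedge^4L$. Since $\gamma(\psi,\wedge^2L)=0$, the bundle $N$ is orthogonal to the first of these, and therefore equals it. Thus $\cS/N=\cQ$ and $\det N=\cO(3)$.

It remains to compute the labels. Those of $\phi$ are $(5,2,-3)$. A supercharge acts by its transpose, so it subtracts its weights from the labels. By~\eqref{eq:weights}, four supercharges from $\wedge^2L$ applied to $\phi$ give labels $(1,2,-1)$. The result is a cubic polynomial in $L$ times the generator of $\det N\cdot\phi$, which therefore has labels $(1,-1,-1)$. Each factor of $\cQ$ adds $(-1,0,1)$.
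\end{proof}

\numpar{Returning to polynomials}
By Bott's formula~\cite[Ch.~I, \S1]{OSS}, the bundle $\wedge^k\cQ(a)=\Omega^{4-k}(a+5-k)$ has no higher cohomology for $a\geq0$. Its sections are dual to the divergence-free $k$-vectors of degree $a$. This computes the hypercohomology of $\widetilde M$ in weights $u\geq-1$.

By~\S\ref{p:fields}, the generators of $M$ have $u\leq9$. Equality holds only for the ten-form that continues $dG$ with $R=2$, which has $v=-\frac72$. Now $H^9(\PP^9,\cO(m))=0$ for $m\geq-9$, and $H^9(\PP^9,\cO(-10))$ is a line with $v=\frac52$. So the natural map from $H^\bu(M)$ to hypercohomology is an isomorphism in all weights with $u\geq-1$, except possibly for $(u,v)=(-1,-1)$.

The missing weights can be read off from~\S\ref{p:fields}. Every vector of $\fg$ with $u=-1$ has $v\geq0$. The only vector with $u\leq-2$ is the constant scalar $\tau$ with $R=-4$. Therefore
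\begin{equation}\label{eq:coh}
\widetilde\fh:=H^\bu(\fg_Q)\cong\C\tau\oplus\bigoplus_{(k,a)\neq(0,0)}\fh_{k,a}
\end{equation}
as a weighted representation of $\SL(5)$.

The comparison map is natural for $\Sym V$-linear operators. Hence translations in $L$ act nontrivially from $\fh_{k,a}$ to $\fh_{k,a-1}$, and supercharges in $\wedge^4L\otimes n_+$ act nontrivially from $\fh_{k,a}$ to $\fh_{k-1,a}$, whenever both summands occur in~\eqref{eq:coh}.

\subsection{The brackets}

\numpar{Formality}
Choose an equivariant retraction of $\fg_Q$ onto $\widetilde\fh$. We require that the homotopy square to zero, kill the chosen representatives, and be killed by the projection. We also require that $\fsl(5)$, which is nonzero in cohomology because it acts nontrivially, be among the representatives. Homotopy transfer~\cite{Berglund} gives a minimal $L_\infty$ structure on $\widetilde\fh$ and a quasi-isomorphism $\fg_Q\rightsquigarrow\widetilde\fh$.

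Every vector in~\eqref{eq:coh} has $\deg+v=0$, while $l_n$ changes $\deg+v$ by $2-n$. So $\widetilde\fh$ is a Lie algebra. Bracketing with $\tau$ is $\SL(5)$-equivariant and lowers $a$ by two while raising $k$ by three. It connects non-isomorphic irreducible representations, so $\tau$ is central.

\numpar{Identifying the Lie algebra}
We follow the prolongation argument of~\cite{GS}. Grade $\mathfrak a=\widetilde\fh/\C\tau$ by $u+v$, which is $k+a-2$ on $\fh_{k,a}$. The lowest piece $\mathfrak a_{-1}$ is abelian. It is spanned by the translations in $L$ and the supercharges in $\wedge^4L\otimes n_+$, since these act nontrivially. Every irreducible summand of nonnegative grade is moved by $\mathfrak a_{-1}$: by translations if $a\geq1$, and by supercharges if $a=0$. Thus no nonzero element of nonnegative grade commutes with $\mathfrak a_{-1}$.

We define an equivariant map $\ham:\mathfrak a\to\C[z,\theta]/\C$ such that
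\begin{equation}\label{eq:ham}
\{\ham y,\ham x\}=\ham[y,x]\qquad\text{for } y\in\mathfrak a_{-1}.
\end{equation}
In grade $-1$, we identify $\mathfrak a_{-1}$ with the span of $\theta_i$ and $z^i$, normalized so that $e_0\mapsto dz^i\theta_i$. The operators $\{\ham y,-\}$ are then the partial derivatives.

In grade zero, $\fsl(5)$ acts on $\mathfrak a_{-1}$ in the standard way. By Schur's lemma, $\fh_{0,2}$ acts by symmetric maps $L\to L^\vee$ and $\fh_{2,0}$ by skew maps $L^\vee\to L$. All of these are actions of quadratic Hamiltonians, which defines $\ham$.

For $x$ of positive grade, the Jacobi identity says that $y\mapsto\ham[y,x]$ is a closed polynomial one-form in $(z,\theta)$. We let $\ham x$ be its primitive.

The difference $\ham[x,x']-\{\ham x,\ham x'\}$ vanishes by~\eqref{eq:ham} if one argument has grade $-1$. Otherwise, all of its partial derivatives vanish by induction on the total grade, so it vanishes too. Hence $\ham$ is a homomorphism. It is injective by the first paragraph. By Schur's lemma it maps each $\fh_{k,a}$ onto the divergence-free polyvectors. So $\mathfrak a\cong\fh$, and property~(1) holds.

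\numpar{Property (2)}
On symmetric coalgebras, the transferred morphism is $\sum_n\pm\, p(\delta h)^n$. Here $p$ is the projection, $h$ is the symmetrized homotopy, and $\delta$ is the coderivation given by the brackets of arity at least two. Multiplication by $x\in\fsl(5)$ commutes with $p$ and $h$. Its commutator with $\delta$ is the action of $x$, which commutes with $p$, $h$ and $\delta$. Every term in its commutator with the morphism therefore contains $ph=0$ or $h^2=0$. So the morphism commutes with multiplication by $x$, which is~(2).

\numpar{Property (3)}
The $(3,2)$-part of $\wedge^5_+V\subset\Sym^2S_+$ is
\begin{equation}\label{eq:50}
\mathbf{50}\oplus(\omega^2\wedge L^\vee),\qquad\text{where }\Sym^2(\wedge^2L)=\mathbf{50}\oplus\wedge^4L
\end{equation}
and $\omega$ is the K\"ahler form. Among the constant sections with $u=1$, the representation $\mathbf{50}$ occurs only here. So a constant $F\neq0$ in $\mathbf{50}$ is a nonzero cohomology class of the subcomplex of constant sections.

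By the polynomial Poincar\'e lemma, that subcomplex is quasi-isomorphic to $(\wedge^\bu V^\vee\otimes\fg_Q)^{e_0}$. We give $dz$ and $d\bar z$ the weights of $z$ and $\bar z$. The linear part of $\Phi^{e_0}$ maps this complex to a twist of $\wedge^\bu V^\vee\otimes\fh$. Filtering by form degree shows that its cone is $\wedge^\bu V^\vee\otimes\tau$, up to shift, and this contains no $\mathbf{50}$ in weight $u=1$. So the image of $F$ is nonzero.

That image has total degree one and $(u,v)=(1,0)$. It therefore lies in
\[
(dz\otimes\fh_{1,1})\oplus(d\bar z\wedge d\bar z\otimes\fh_{2,0}).
\]
The first summand contains no $\mathbf{50}$. The component in the second is $\frac12\Phi_3(e_0^{0,1},e_0^{0,1},F)$. This completes the proof of Theorem~\ref{thm:point}. \qed

\section{Backgrounds with flux}\label{sec:bg}

\subsection{Complex backgrounds}

Let $X$ be a complex fivefold with a holomorphic volume form $\Omega$ and a Hermitian metric $g$. Consider the complex coframes $(E^i,E_i)$ such that $E^i$ has type $(1,0)$, $g=\sum E^iE_i$, and $E^1\wedge\dots\wedge E^5=\Omega$. They form an $\SL(5)$-bundle. Let $\psi$ be the spinor that equals $1\in\wedge^0L$ in these frames. It is the pure spinor whose square is $\Omega$.

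\begin{dfn}\label{dfn:bg}
A \emph{complex background} on $X$ is a solution $(g,F)$, with $g$ Hermitian and $F$ of type $(3,2)+(2,3)$, together with a Killing spinor
\[
\epsilon=(1+\chi_2+\chi_4)\cdot\psi\otimes n_+,\qquad\chi_k\in\Gamma(\wedge^kT^{1,0}).
\]
\end{dfn}

The metric need not be K\"ahler, and $\epsilon$ need not be pure. The precise form of Theorem~A is the following.

\begin{thm}\label{thm:bg}
On a complex background, $\cL\approx\cK^f$ for a Maurer--Cartan element $f=W+\nu+\mu$, where $W$ is defined locally up to a constant. There are universal constants $\kappa_0\neq0$, $\kappa_0'$ and $\kappa_1$ such that
\[
\partial W=(\kappa_0\chi_4+\kappa_0'\,\chi_2\wedge\chi_2)\vee\Omega,\qquad
\nu=\kappa_1\,g_{i\bar\jmath}\,\chi_2^{ik}\,d\bar z^j\,\partial_k .
\]
At each point, $\mu$ is a universal $\SL(5)$-equivariant linear function of $F^{3,2}$ and the first holomorphic derivatives of $g$. It is nonzero wherever $F^{3,2}$ has a nonzero primitive part.
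\end{thm}

\subsection{Proof of Theorem~\ref{thm:bg}}

\numpar{The background as a connection}
Choose, smoothly and $\SL(5)$-equivariantly, volume-preserving formal holomorphic coordinates $z$ extending each frame. This is possible because the group of coordinate changes tangent to the identity is pro-unipotent. Use the formal coframe $E^i=dz^i$, $E_i=g_{i\bar\jmath}\,d\bar z^j$, and the antiholomorphic coordinates $\zeta_i=g_{i\bar\jmath}(0)\bar z^j$. The $\zeta_i$ play the role of the flat coordinates $\bar z$ in~\eqref{eq:weights}.

Over an open set $U$ with a chosen frame, this identifies the jets of the fields with the completion of $\fg$. The jet of the background becomes the flat solution plus $Q+\varphi$. Here $\varphi$ consists of the Taylor series of $g_{i\bar\jmath}-g_{i\bar\jmath}(0)$, of $F$, and of $\chi_2$ and $\chi_4$. By~\eqref{eq:weights}, all of its components satisfy
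\begin{equation}\label{eq:phi}
\deg=1,\qquad u\geq0,\qquad v\leq0,\qquad u-v>0 .
\end{equation}

As the base point moves, the coordinates and coframe change by a one-form $e$ valued in formal vector fields and Lorentz transformations. The canonical flat connection on jets is $d$ plus the Lie derivative along $e$. The form $e$ has three parts:
\begin{itemize}
\item[---] a divergence-free vector field $e^{\mathrm{hol}}$ in the variables $z$;
\item[---] its Jacobian, a Lorentz transformation in $\fsl(5)[[z]]$;
\item[---] a vector field in the variables $\zeta$.
\end{itemize}
Its constant translation part is $e_0$, written in the coframe $(E^i,E_i)$. Hence
\begin{equation}\label{eq:e}
\deg e=0,\qquad u(e)\geq-1,\qquad v(e)\leq\tfrac12 .
\end{equation}
The only component with $u=-1$ is $e_0$, and the only one with $v=\frac12$ is the $(0,1)$-form $e_0^{0,1}$.

By (S2), $\alpha=e+\varphi$ is a Maurer--Cartan element of $\Omega^\bu(U)\hot\fg_Q$. The equation says that the connection is flat, that the jet of the background is horizontal, and that the background is a zero of $\mathsf s$. The twisted algebra is the de Rham complex of the jet bundle of $\cL$. Taking jets is a strict quasi-isomorphism
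\[
\cL(U)\longrightarrow\bigl(\Omega^\bu(U)\hot\fg_Q\bigr)^\alpha .
\]

\numpar{Pushing forward}
The weight $u-v$ is bounded below on $\fg_Q$ and on $\widetilde\fh$, with finite-dimensional weight spaces. Each insertion of $\varphi$ raises it by at least $\frac12$, and each insertion of $e$ raises the form degree. So the morphism of Theorem~\ref{thm:point} can be twisted by $\alpha$, with finitely many terms in each weight. Filtering by form degree and then by $u-v$ shows that the twisted morphism is a quasi-isomorphism.

A change of frame conjugates $\alpha$ and adds an $\fsl(5)$-valued one-form to it. By equivariance and property~(2), the twisted morphisms glue over $X$. Dividing by the central ideal $\Omega^\bu\cdot\tau$, we are left to prove that
\[
(\Omega^\bu\hot\fh)^\beta\simeq\cK^f/\C,\qquad\beta=\Phi_*\alpha .
\]

The terms of $\beta$ that contain $k$ copies of $e$ make up a $k$-form $\beta_k$ of degree $1-k$. It takes values in $k$-vector fields, and so has $v=k-1$. By~\eqref{eq:phi} and~\eqref{eq:e}, we need $k-1\leq k/2$. Therefore
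\[
\beta=\beta_0+\beta_1+\beta_2,\qquad\beta_2\text{ is a }(0,2)\text{-form}.
\]
The same weights determine the lowest Taylor coefficients. Let $\varphi_{1,0}$ be the component of $\varphi$ with $(u,v)=(1,0)$. It consists of $F^{3,2}$ and the $z$-linear term of $g$. Then
\begin{equation}\label{eq:low}
\begin{aligned}
\text{linear term of }\beta_0&=\Phi_1(\chi_4)+\tfrac12\Phi_2(\chi_2,\chi_2),\\
\text{constant term of }\beta_1&=E^i\theta_i+\Phi_2(e_0^{0,1},\chi_2),\\
\text{constant term of }\beta_2&=\tfrac12\Phi_3(e_0^{0,1},e_0^{0,1},\varphi_{1,0}).
\end{aligned}
\end{equation}

\numpar{Straightening the connection}
Since $[\beta_0,\beta_2]$ has type $(0,2)$, the Maurer--Cartan equation implies that $\beta_1$ is flat along the $(1,0)$ directions. So is $e^{\mathrm{hol}}$, and the $(1,0)$-parts of the two forms have the same constant term.

Suppose that these $(1,0)$-parts first differ in polynomial degree $a\geq1$, by a term $c$. Let $\delta=E^i\,\partial/\partial z^i$ act on formal coefficients. Flatness gives $\delta c=0$, so $c=\delta\eta$ for a unique vector field $\eta$ of degree $a+1$. Since $\delta(\Delta\eta)=\pm\Delta c=0$ and $\Delta\eta$ has positive degree, $\eta$ is divergence-free. A gauge transformation by $\exp\eta$ removes $c$. These transformations are canonical, so they glue, and their product converges. They are tangent to the identity, so they do not change~\eqref{eq:low}. We may therefore assume that
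\[
\beta=e^{\mathrm{hol}}+\beta',\qquad\beta'\in\Omega^{0,\bu}\hot\fh .
\]

Lift $\beta$ to $\fk$ by taking the constant term of $\beta_0$ to be zero. The curvature of the lift is a central one-form, which is closed by the Bianchi identity. Locally, it can be cancelled by adding a function $W$, unique up to a constant. We include $W$ in $\beta'$.

Let $\nabla=d+\{e^{\mathrm{hol}},-\}$, the canonical connection on holomorphic jets. The Maurer--Cartan equation splits into
\[
\nabla^{1,0}\beta'=0,\qquad\nabla^{0,1}\beta'+\tfrac12\{\beta',\beta'\}=0 .
\]
The first equation says that $\beta'$ is the holomorphic Taylor series of its constant term $f=W+\nu+\mu$. In particular $\Delta f=0$. The second says that $\dbar f+\frac12\{f,f\}=0$.

The formulas for $\partial W$ and $\nu$ follow from~\eqref{eq:low} and Schur's lemma, and $\kappa_0\neq0$ by property~(1). The $z$-linear term of $g$ lies in $L^\vee\otimes L^\vee\otimes L$, which contains no $\mathbf{50}$. So the statement about $\mu$ follows from property~(3).

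\numpar{The comparison}
Holomorphic Taylor expansion is a strict map
\[
\cK^f\longrightarrow(\Omega^\bu\hot\fk)^\beta .
\]
Give both sides the finite filtration by $q-k$, where $q$ is the antiholomorphic form degree and $k$ the polyvector degree. The leading differential is zero on the left and $\nabla^{1,0}$ on the right.

Resolve the formal divergence-free $k$-vectors by the complex of all formal polyvectors of degree at most $k$, with differential $\Delta$. With coefficients in all formal $l$-vectors, the cohomology of $\nabla^{1,0}$ is $\PV^{l,q}$. So the associated graded of the right side is quasi-isomorphic to the sum of the complexes $\PV^{k,q}\to\dots\to\PV^{0,q}$. These resolve $\cK$, so the map is a quasi-isomorphism of sheaves. Dividing by $\C\simeq\Omega^\bu\cdot1$ finishes the proof. \qed

\section{D3-branes and $\AdS_5\times S^5$}\label{sec:ads}

\subsection{The holomorphic twist}

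\numpar{The solution}
Let $Y$ be a Ricci-flat K\"ahler threefold with parallel volume form $\Omega_Y$, and let $H>0$ be harmonic. The D3-brane solution on $X=\C^2\times Y$ has K\"ahler form
\[
\omega=H^{-1/2}\omega_{\C^2}+H^{1/2}\omega_Y .
\]
Its flux $F$ is a fixed nonzero multiple of the self-dual part of $d(H^{-1})\wedge\omega_{\C^2}^2$, so it has type $(3,2)+(2,3)$. It admits Killing spinors equal to $H^{-1/8}$ times parallel spinors of definite chirality~\cite{GP}.

The form $\Omega=dz_1\wedge dz_2\wedge\Omega_Y$ has norm proportional to $H^{-1/4}$, so $\psi$ has norm proportional to $H^{-1/8}$. For the appropriate sign of $F$, the spinor $\psi\otimes n_+$ is therefore Killing. This gives a complex background with $\chi_2=\chi_4=0$, whose twisted theory we call the holomorphic twist.

\begin{proof}[Proof of Theorem~B]
By Theorem~\ref{thm:bg}, $\nu=0$ and $\partial W=0$. The Maurer--Cartan equation then shows that $W$ is constant and $\dbar\mu=0$.

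Use flat coordinates on $\C^2$ and K\"ahler normal coordinates on $Y$; the latter are volume-preserving because $Y$ is Ricci-flat. In these coordinates, $\varphi_{1,0}$ is a universal linear function of $\partial\log H$, equivariant for $\SL(2)\times\SL(3)$. The space of equivariant maps from $(\C^3)^\vee$ to $(3,2)$-forms is three-dimensional. Hence, for universal constants $\kappa$, $\kappa'$ and $\kappa''$,
\[
\mu\vee\Omega=\partial\log H\wedge\bigl(\kappa H\,\omega_Y^2+\kappa'\,\omega_{\C^2}\,\omega_Y+\kappa''H^{-1}\omega_{\C^2}^2\bigr).
\]
The three terms have different degrees along $\C^2$, so each is $\dbar$-closed. Testing this on $H=r^{-4}$ on $\C^3\setminus0$ gives $\kappa'=\kappa''=0$.

Finally, $F^{3,2}$ has no component of degree two along $\C^2$, whereas every nonzero element of $\omega^2\wedge L^\vee$ does. By~\eqref{eq:50}, $F^{3,2}$ has a nonzero primitive part wherever $dH\neq0$. So $\kappa\neq0$.
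\end{proof}

\numpar{The near-horizon geometry}
For $Y=\C^3\setminus0$ with coordinates $w_1,w_2,w_3$ and $H=r^{-4}$, the solution is $\AdS_5\times S^5$. Up to a nonzero constant,
\begin{equation}\label{eq:BM}
\mu=r^{-6}\bigl(\bar w_1\,d\bar w_2\,d\bar w_3+\bar w_2\,d\bar w_3\,d\bar w_1+\bar w_3\,d\bar w_1\,d\bar w_2\bigr)\,\partial_{z_1}\wedge\partial_{z_2}.
\end{equation}
This is the background predicted in~\cite{CL}.

\subsection{The chiral algebra twist}

\numpar{The Killing spinor}
On $\AdS_5\times S^5$, use the unitary coframe $(r\,dz,\ r^{-1}dw)$. Write $\epsilon_-$ for the part of a spinor that is odd along $\C^2$. For $R=1$, the Killing spinor equations~\cite{GP} are
\[
\partial_a\epsilon+\gamma_a\,(\gamma^n\partial_n\log r)\,\epsilon_-=0,\qquad
\partial_m\epsilon-\tfrac12(\partial_m\log r)\,\epsilon+(\gamma^n\partial_n\log r)\,\gamma_m\,\epsilon_-=0 .
\]
Here $a$ is a real index along $\C^2$, and $m,n$ are real indices along $\C^3$. The sixteen solutions are
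\[
\epsilon=r^{1/2}\bigl(\epsilon_0+(r^{-2}\mathbf w-\mathbf z)\cdot\eta\bigr)\otimes n_+ .
\]
The symbols $\mathbf z$ and $\mathbf w$ denote Clifford multiplication by the flat position vectors. The constant spinors $\epsilon_0\in\wedge^{\mathrm{ev}}\C^2\otimes\wedge^{\mathrm{ev}}\C^3$ and $\eta\in\wedge^{\mathrm{odd}}\C^2\otimes\wedge^{\mathrm{ev}}\C^3$ are the Poincar\'e and the conformal supercharges.

Take $\epsilon_0=1$, and let $\eta$ be the product of the unit vectors along $z_1$, $w_2$ and $w_3$. This is the supercharge $Q+S$ of~\cite{Beem}, for the chiral algebra on the plane $z_2=0$. Put
\[
\xi=\bar w_3\,\partial_{w_2}-\bar w_2\,\partial_{w_3},\qquad\sigma=\bar w_2\,d\bar w_3-\bar w_3\,d\bar w_2 .
\]
Carrying out the Clifford multiplication gives a complex background with
\[
\chi_2\propto r^{-2}\,\partial_{z_1}\wedge\xi-r^2\bar z_1\,\partial_{w_2}\wedge\partial_{w_3},\qquad
\chi_4\vee\Omega\propto d(z_2w_1),
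\]
both with nonzero coefficients. Note that $\chi_2\wedge\chi_2=0$.

\numpar{The polyvector field}
Theorem~\ref{thm:bg} now gives $\cL\approx\cK^f$. The term $\mu$ does not depend on $\chi_2$ or $\chi_4$, so it is still~\eqref{eq:BM}. The Beltrami differential is
\begin{equation}\label{eq:nu}
\nu=A\bigl(r^{-4}\sigma\,\partial_{z_1}+\dbar(\bar z_1\xi)\bigr)
\end{equation}
for a constant $A$. It has no component along $\partial_{z_2}$ or $\partial_{w_1}$, so $\dbar W=-\{\nu,W\}=0$. Thus $W$ is a nonzero multiple of $z_2w_1$. Since $\{W,\mu\}\neq0$, the equation
\begin{equation}\label{eq:MC2}
\dbar\nu+\tfrac12\{\nu,\nu\}+\{W,\mu\}=0
\end{equation}
forces $A\neq0$. The critical locus of $W$ is
\[
Z=\{z_2=w_1=0\}=\C\times(\C^2\setminus0)=\AdS_3\times S^3 .
\]
With Lemma~\ref{lem:desc}, Theorem~C is a consequence of the next two propositions. From now on, write $w=(w_2,w_3)$ and $\rho=|w|$, and put
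\[
\nu_0=A\bigl(\rho^{-4}\sigma\,\partial_{z_1}+\dbar(\bar z_1\xi)\bigr)\in\PV^{1,1}(Z).
\]

\begin{prop}
$\cB^f\simeq i_*\cB_Z^{\nu_0}$ as sheaves of dg Lie algebras.
\end{prop}

\begin{proof}
Away from $Z$, filter by powers of $t$ and then by Dolbeault degree. The leading differential is contraction with $dW\neq0$, which is exact. So $\cB^f$ is acyclic there, and it suffices to work on the neighborhood $\{w\neq0\}=Z\times\C^2$ of $Z$.

We first remove $\mu$. The function $(r^{-4}-\rho^{-4})/w_1$ is smooth on this neighborhood, because $r^2=\rho^2+|w_1|^2$. Let $b$ be the constant multiple of
\[
\frac{r^{-4}-\rho^{-4}}{w_1}\,\sigma\;\partial_{z_1}\wedge\partial_{z_2}
\]
for which $\nu+\{b,W\}=\nu_0$. It is divergence-free and has degree zero. Bracketing with $b$ is nilpotent, since it raises the Dolbeault degree.

The form-valued vector field $\dbar(\bar z_1\xi)$ has antiholomorphic coefficients and sends $\rho^2$ to $\bar z_1\sigma$. Since $\sigma\wedge\sigma=0$, this gives $\{b,\nu\}=0$ and $\{\nu_0,\nu_0\}=0$. The elements $b$, $\dbar b$, $\{b,W\}$ and $\mu$ point along the $z$-directions and do not depend on $z$, so they commute with each other. Hence $\exp b$ transforms $f$ into $W+\nu_0+\mu'$, where $\mu'=\mu-\dbar b$ is a multiple of $\partial_{z_1}\wedge\partial_{z_2}$. Now $\dbar\nu_0=0$, so~\eqref{eq:MC2} gives $w_1\mu'=0$. By continuity, $\mu'=0$.

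Pullback along $Z\times\C^2\to Z$ is a strict map from $\cB_Z^{\nu_0}$ to $\cB^{W+\nu_0}$. We claim that it is a quasi-isomorphism on each product $U\times D$, where $D$ is a polydisc centered at the origin. It suffices to check this modulo $t$. The target is then the completed tensor product of the source with
\[
\bigl(\PV^{\bu,\bu}(D),\ \dbar+\{z_2w_1,-\}\bigr).
\]
By the Dolbeault lemma and the Koszul resolution of the origin, this complex has cohomology $\C\cdot1$. Completed tensor products preserve exact sequences of nuclear Fr\'echet spaces, so the claim follows.
\end{proof}

\begin{prop}
The Beltrami differential $\nu_0$ deforms $Z$ into $\SL(2,\C)$ with an invariant holomorphic volume form. Consequently $\cB_Z^{\nu_0}\simeq\cB_{\SL(2,\C)}$.
\end{prop}

\begin{proof}
Changing the sign of $A$ if necessary, the twisted differential on functions is $\mathsf D=\dbar+\nu_0$, with $\nu_0$ acting as a derivation. Define the row vectors
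\[
\tilde w=(-\bar w_3,\bar w_2),\qquad w'=w+A\bar z_1\tilde w,\qquad w''=z_1w'+A\rho^{-2}\tilde w .
\]
Since $\xi(w)=-\tilde w$, we have $\mathsf Dw'=0$. Since $\rho^2=w'\cdot\bar w$, we also have
\[
\mathsf D(\rho^{-2}\tilde w)=-\rho^{-4}\sigma\,w',\qquad\mathsf Dz_1=A\rho^{-4}\sigma ,
\]
and therefore $\mathsf Dw''=0$. These functions form the matrix
\[
\begin{pmatrix}w'\\ \bar Aw''\end{pmatrix}
=\begin{pmatrix}\rho&\rho A\bar z_1\\ \rho\bar Az_1&|A|^2(\rho|z_1|^2+\rho^{-1})\end{pmatrix}
\cdot\frac1\rho\begin{pmatrix}w_2&w_3\\-\bar w_3&\bar w_2\end{pmatrix}.
\]
As $(z_1,\rho)$ runs over $\AdS_3$, the first factor runs once over the positive Hermitian matrices of determinant $|A|^2$. The second factor runs over $\mathrm{SU}(2)=S^3$. By polar decomposition, we obtain a diffeomorphism from $Z$ to $\{\det=|A|^2\}\cong\SL(2,\C)$, which is holomorphic for the deformed structure. The $(3,0)$-part of the invariant form $dw_2'\,dw_3'\,dw_2''/w_2'$ is $dw_2\,dw_3\,dz_1=\pm\Omega_Z$.

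Choose local holomorphic coordinates $y^a$ on $\SL(2,\C)$ in which the volume form is standard. Let $\vartheta_a$ be the $(1,0)$ vector fields on $Z$ dual to $\partial y^a$. They commute, are divergence-free, and are closed under the twisted differential. So $\partial/\partial y^a\mapsto\vartheta_a$ maps holomorphic polyvector fields into $\cB_Z^{\nu_0}$, compatibly with $\Delta$ and the bracket, and independently of the coordinates. After adjoining $t$, this map is a quasi-isomorphism by the Dolbeault lemma. So is the inclusion of holomorphic polyvector fields into $\cB_{\SL(2,\C)}$.
\end{proof}

\numpar{The mode that does not localize}
Away from $Z$, Theorem~C shows that $\cK^f$ is a shift of $\cT_W$. A degree-zero cocycle $\sum_j a_jt^j$ of $\cT_W$ satisfies $da_j=-a_{j+1}\,dW$. It is therefore determined by $a_0$, which is locally an arbitrary holomorphic function of $W$. This agrees with the supersymmetry algebra. Away from $Z$ the Killing spinor is impure, and such a supercharge leaves one holomorphic direction~\cite{Hahner}. Costello and Li suggest that the non-propagating descendants are string states absent from supergravity~\cite{CL}. Theorem~C shows that they are exactly what is needed to cancel this mode.

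\numpar{Pairings and quantization}
We have compared equations of motion, gauge symmetries, and all of their higher homotopies. We have not compared the odd Poisson structure of BCOV theory with a structure on supergravity, and we have not treated boundary conditions or quantization. We also have not restored the flat $p$-form fields, and we have determined the coefficient in~\eqref{eq:BM} only up to a nonzero universal factor. These points, and the relation to the boundary theory itself, remain open here.

\end{document}
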